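\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Random combinatorial structures:\\ a criterion for the giant component approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The component spectrum of many random structures of size $n$ has the
distribution of independent random variables $Z_1,\dots,Z_n$, conditioned on
$\sum_j jZ_j=n$. For nearly Poisson $Z_j$ with means decaying like
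$j^{-1-q}$, $q>0$, Barbour and Granovsky showed that the spectrum is close in
total variation to the unconditioned $Z_j$, supplemented by one giant
component. We give an explicit necessary and sufficient condition for this
approximation, valid for arbitrary distributions of the $Z_j$. It shows that
the approximation is not confined to the convergent case. We also determine
exactly when the error is $O(n^{-\gamma})$, and we find its precise
asymptotics for smoothly varying weights, for every $q\ge0$.
\end{abstract}

\section{Introduction}
This paper is concerned with random structures of size $n$ that decompose into
components. Let $C^{(n)}_j$ count the components of size $j$. We suppose that
the spectrum $C^{(n)}=(C_1^{(n)},\dots,C_n^{(n)})$ obeys the Conditioning
Relation
\begin{equation}\label{CR}
\law(C^{(n)})=\law\bigl((Z_1,\dots,Z_n)\mid T_n=n\bigr),
\end{equation}
where the $Z_j$, $j\ge1$, are independent random variables with values in
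$\mathbb{Z}_+$, not depending on $n$, and where
\[
T_{bn}:=\sum_{j=b+1}^n jZ_j,\qquad T_n:=T_{0n},\qquad p_n:=\pr[T_n=n].
\]
Poisson, negative binomial and binomial $Z_j$ give assemblies, multisets and
selections, respectively; see Arratia, Barbour \& Tavar\'e (2003). Other
distributions arise from reversible coagulation--fragmentation processes, as
in Granovsky (2013).

A simple way to imitate $C^{(n)}$ is to sample the $Z_j$ without conditioning,
and to put all the missing mass into one further component. Let $\ee(j)$ be
the $j$th unit $n$-vector for $j\ge1$, and zero for $j\le0$, and define
\[
Q_n:=\law\bigl((Z_1,\dots,Z_n)+\ee(n-T_n)\bigr),\qquad
d_n:=d_{TV}(\law(C^{(n)}),Q_n).
\]
Barbour \& Granovsky (2005) [BG] considered means $\ex Z_j=j^{-1-q}\lambda(j)$,
with $q>0$ and with $\lambda$ slowly varying, or slightly more general. They
also required the $Z_j$ to be close to Poisson, and to satisfy a uniform
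moment condition of order $1+q$. They proved a local limit theorem, which
includes the statement $p_n\sim\ex Z_n$, and deduced their main theorem, that
$d_n\to0$.

For the classical distributions, regular variation can be weakened to
subexponentiality in the sense of Chover, Ney \& Wainger (1973). For Poisson
$Z_j$ with summable means $a_j$ such that $a_{j-1}\sim a_j$, Embrechts \&
Hawkes (1982) showed that this property is equivalent to $p_n\sim a_n$. Bell,
Bender, Cameron \& Richmond (2000) used conditions of this type to study the
number of components. Stufler (2018, 2020) proved that, for subexponential
weights, the remainder outside the giant component converges in total
variation. His setting is that of labelled and unlabelled Gibbs partitions,
which includes assemblies and multisets, but not general $Z_j$. Further
sufficient conditions are in Ercolani \& Ueltschi (2014) and Stufler (2024).
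When applied to \eqref{CR}, all these results belong to the \emph{convergent
case}, in which $T_\infty:=\sum_{j\ge1}jZ_j<\infty$ a.s. A giant accompanied
by unboundedly many small parts is known in related models: see Armend\'ariz
\& Loulakis (2011) and Alexander \& Berger (2016) for sums of identically
distributed variables, and Baeriswyl \& Stufler (2026) for critical Gibbs
partitions.

Here, we characterize all sequences $(Z_j)$ for which $d_n\to0$. We assume
neither regularity, nor moments, nor closeness to Poisson, nor that
$T_\infty<\infty$. The criterion is that a certain sum, written in terms of
the marginal distributions of the $Z_j$, should tend to zero. In the
convergent case, it reduces to subexponentiality, together with one condition
excluding a giant made of equal pieces. Outside the convergent case, the
behaviour is different. For Poisson $Z_j$ with regularly varying means $a_j$,
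the approximation holds precisely when $ja_j\to0$, whether or not $\sum a_j$
converges. It can even hold when infinitely many of the $a_j$ vanish, so that
the local limit theorem of [BG] fails. The sum in the criterion also governs
the rate of convergence, through both upper and lower bounds.

We start from the size-biasing recursion that underlies the Stein recursion of
[BG], and the induction used to bound $p_n$ follows the idea of their
Lemma~3.1. However, we keep all the terms of the recursion non-negative, and
do not compare it with its Poisson counterpart. This allows the argument to be
reversed. The most delicate step is to identify the asymptotics of $p_n$ from
the knowledge that $d_n\to0$, when $T_\infty=\infty$. For this, we show that
$T_n$ is then close in total variation to the largest $j\le n$ with $Z_j>0$.
This is a local counterpart of Darling's (1952) theorem that sums with slowly
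varying tails are dominated by their largest term.

\section{Results}
We suppose throughout that $p_n>0$ for all large $n$, so that $C^{(n)}$ is
defined, and we write $\NN:=\{t\ge0:p_t>0\}$, with $p_0=1$. We also take
$\pr[Z_j=0]>0$ for all $j$; Remark~\ref{shift} shows that this is only a
normalization. Define
\begin{gather*}
z_j:=\pr[Z_j>0],\qquad v_n:=\prod_{j=1}^n(1-z_j),\qquad
w_{j,s}:=\frac{\pr[Z_j=s]}{\pr[Z_j=0]},\\
w_j:=w_{j,1},\qquad \theta_j:=jw_j,\qquad
u_m:=\sum_{js=m,\ s\ge2}w_{j,s},\qquad
\tau_n:=\sum_{j=1}^n\ex\min\{1,jZ_j/n\},
\end{gather*}
with $v_0=1$ and $w_0=0$. Thus $w_m$ is the weight of a single component of
size $m$, and $u_m$ is the weight of two or more equal components of total
size $m$. If $Z_j\sim\Po(a_j)$, then $w_j=a_j$. For a positive sequence
$h=(h_t,\,t\ge0)$, set
\begin{equation}\label{Delta}
\Delta_n(h):=\tau_n+\sum_{t\in\NN,\ t<n}\frac{v_n}{v_t}\,h_t\,
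\frac{|\theta_{n-t}-nh_n|+(n-t)u_{n-t}}{nh_n}.
\end{equation}
Changing finitely many of the $h_t$ alters $\Delta_n(h)$, for large $n$, by at
most a bounded factor. The notation $\Delta_n(w)$ presupposes that $w_n>0$ for
all large $n$, and refers to any positive $h$ that eventually agrees with $w$.

Our first theorem treats the spectrum and the probabilities $p_n$ together.

\begin{theorem}\label{main}
Let $h$ be any positive sequence. Then $\Delta_n(h)\to0$ if and only if both
$d_n\to0$ and $p_n\sim h_n$. In this case, with
$E_n:=d_n+|p_n/h_n-1|+\tau_n$, there are constants $K$ and $r$ such that, for
all large $n$,
\begin{equation}\label{two-sided}
K^{-1}E_n\le\Delta_n(h)\le K\max_{n-r\le m\le n}E_m .
\end{equation}
\end{theorem}

There is no need to guess $h$. Let $L_n$ be the largest $j\le n$ with $Z_j>0$,
and $L_n=0$ if there is none, so that
\[
\pr[L_n=0]=v_n,\qquad \pr[L_n=t]=z_tv_n/v_t,\quad 1\le t\le n.
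\]
Let $\hat h_n$ be any median of $w_{n-L_n}$, replaced by $1$ if it is zero.

\begin{theorem}\label{criterion}
We have $d_n\to0$ if and only if $\Delta_n(\hat h)\to0$. In this case,
$p_n\sim\hat h_n$.
\end{theorem}

The criterion takes simpler forms in the usual settings.

\begin{corollary}\label{cor}\hfil\break
(a) If $\sum_jz_j<\infty$, then $d_n\to0$ if and only if $w_n>0$ for all large
$n$ and
\begin{equation}\label{subexp}
w_{n-1}\sim w_n,\qquad
\sum_{j=1}^{n-1}w_jw_{n-j}\sim2w_n\sum_{j\ge1}w_j,\qquad u_n=o(w_n).
\end{equation}
In this case, $\Delta_n(w)\to0$.

\noindent(b) If $w$ is regularly varying and $u_n=o(w_n)$, then $d_n\to0$ if
and only if $\tau_n\to0$, and in this case $\Delta_n(w)\to0$. If
$Z_j\sim\Po(a_j)$ with $(a_j)$ regularly varying, then $d_n\to0$ if and only if
$na_n\to0$.

\noindent(c) If $\Delta_n(w)\to0$ and $u_n=o(w_n)$, then, as $l\to\infty$,
uniformly in $0\le b<l\le n$,
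\[
\pr[T_{bn}=l]=\frac{v_n}{v_l}\,w_l\bigl\{1+O\bigl(\Delta_l(w)+u_l/w_l\bigr)\bigr\}.
\]
\end{corollary}

Part (c) extends Theorem~2.1 of [BG]. For assemblies and multisets, the
sufficiency in part (a) is contained in Stufler (2018, 2020). The condition
$u_n=o(w_n)$ replaces all the distributional assumptions of [BG]. For
instance, (a) applies if $Z_j\sim\Po(j^{-3})$ for $j\ge2$ and
$\pr[Z_1=s]\sim s^{-3}/\log s$, although their moment condition then fails.

For rates that are powers of $n$, the terms accompanying $d_n$ in
\eqref{two-sided} can be removed.

\begin{theorem}\label{power}
For $0<\gamma\le1$, we have $d_n=O(n^{-\gamma})$ if and only if
$\Delta_n(w)=O(n^{-\gamma})$. There is no sequence $(Z_j)$ for which
$d_n=o(n^{-1})$.
\end{theorem}

For smooth weights, we can also find the constant. Let
\[
I_q:=\frac1{q^2}\Bigl\{1-\frac{\Gamma(1-q)^2}{\Gamma(1-2q)}\Bigr\},\quad0<q<1;
\qquad I_0:=\frac{\pi^2}6,
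\]
where $1/\Gamma(0)=0$.

\begin{theorem}\label{exact}
Suppose that $w_n>0$ for large $n$, that $\theta_n\to0$ and that
$u_n=o(w_n/n)$. Suppose also that $q_n:=n\log(\theta_{n-1}/\theta_n)$ has a
limit $q\in[0,\infty)$ and, if $q=0$, that $q_n$ is eventually positive and
slowly varying. Then
\[
d_n\sim
\begin{cases}
\dfrac{1+q}{2n}\,\ex|T_\infty-\ex T_\infty|,&
  \text{if $q>1$, or if $q=1$ and $\sum_j\theta_j<\infty$};\\[2ex]
\dfrac2n\displaystyle\sum_{j=1}^n\theta_j,&
  \text{if $q=1$ and $\sum_j\theta_j=\infty$};\\[3ex]
I_q\,\theta_n\max\{q_n,\theta_n/2\},&\text{if $0\le q<1$}.
\end{cases}
\]
For Poisson $Z_j$, the condition on $u_n$ follows from the others.
\end{theorem}

\begin{remark}
When $q=0$, Theorem~\ref{exact} gives $d_n=o(\theta_n)$, whereas
$\tau_n\ge(1+o(1))\theta_n$. Thus, for rates slower than every power,
$\Delta_n$ need not give the order of $d_n$ by itself.
\end{remark}

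\noindent{\bf Examples.} For uniform forests of labelled unrooted trees,
$Z_j\sim\Po(j^{j-2}e^{-j}/j!)$ and $q=3/2$. Here $\ex T_\infty=1$, so that
$\ex|T_\infty-1|=2\pr[T_\infty=0]=2e^{-1/2}$. For labelled rooted trees,
$Z_j\sim\Po(j^{j-1}e^{-j}/j!)$, $q=1/2$ and $I_{1/2}=4$. Hence
\[
d_n\sim\frac5{2\sqrt e\,n}\quad\text{(unrooted)};\qquad
d_n\sim\sqrt{\frac2{\pi n}}\quad\text{(rooted)}.
\]

Next, let $Z_j\sim\Po(h_j)$, with $h_j=c/\{j\log(j+1)\}$ for $j\ge1$, and put
$h_0=1$. Then $T_\infty=\infty$ a.s., but
\[
d_n\sim\frac{\pi^2}{12}\,\frac{c\max\{c,2\}}{\log^2n}.
\]
Now change this example by setting $Z_j=0$ whenever $j$ is a power of $2$. The
ratios $v_n/v_t$ change by bounded factors. The terms of \eqref{Delta} in
which $n-t$ is a power of $2$ add up to
$O(\max_{t\le n}h_tv_n/v_t+\sum_{n/2<t<n}h_t)=o(1)$. Thus we still have
$\Delta_n(h)\to0$, so that $d_n\to0$ and $p_n\sim h_n$, although there are no
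connected structures of size $2^k$. In particular, $\hat h$ cannot be replaced
by $w$ in Theorem~\ref{criterion}.

\section{Proofs}

\subsection{The recursion and the basic lemmas}
Let $P$ and $P_n$ be the distributions of $(Z_1,\dots,Z_n)$ and of $C^{(n)}$.
Write $T(y):=\sum_jjy_j$ and $\Phi(y):=y+\ee(n-T(y))$, so that $Q_n$ is the
image of $P$ under $\Phi$. We use $\|\cdot\|$ for the $\ell^1$ norm, so that
$2d_n=\|P_n-Q_n\|$. The letter $C$ denotes a constant not depending on $n$,
whose value may change. It is immediate that
\begin{equation}\label{basic}
\pr[T_n=t]=\frac{v_n}{v_t}\,p_t,\quad 0\le t\le n;\qquad
\ex\min\{1,T_n/n\}\le\tau_n .
\end{equation}
In particular, $\pr[T_n\ge n/2]\le2\tau_n$. For $f_n:=\pr[T_n>n]$, we have
\begin{equation}\label{fn}
f_n\le d_n,\qquad f_{n-1}-f_n=p_n-z_n(1-f_{n-1}),
\end{equation}
the identity holding because $\pr[T_n<n]=(1-z_n)(1-f_{n-1})$.

The map $\Phi$ is a bijection from $\{y:T(y)<n/2\}$ onto the set $A_n$ of
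spectra of size $n$ having a component larger than $n/2$, and
\begin{equation}\label{bij}
P_n(\Phi(y))=\frac{w_{n-T(y)}}{p_n}\,P(y),\qquad Q_n(\Phi(y))\ge P(y),
\qquad T(y)<n/2 .
\end{equation}
Compare both $P_n$ and $Q_n$ with the image under $\Phi$ of the restriction of
$P$ to $\{T<n/2\}$. Writing
$\delta_n:=\ex\{|w_{n-T_n}/p_n-1|;\,T_n<n/2\}$, this gives
\begin{equation}\label{delta}
|2d_n-\delta_n-P_n(A_n^c)|\le\pr[T_n\ge n/2].
\end{equation}

Evaluating $\ex\{T_n;T_n=n\}$ term by term gives the recursion
\begin{equation}\label{rec}
np_n=\sum_{j,s\ge1,\ js\le n}js\,w_{j,s}\,\pr[Z_j=0,\ T_n=n-js].
\end{equation}
Call a pair $(j,s)$ \emph{principal} if $s=1$ and $j>n/2$. For such a pair,
$T_n=n-j$ implies $Z_j=0$, and so the principal terms of \eqref{rec} add up to
$\ex\{\theta_{n-T_n};T_n<n/2\}$. For $x>0$, define
\[
D_n(x):=\frac1{nx}\,
\ex\bigl\{|\theta_{n-T_n}-nx|+(n-T_n)u_{n-T_n};\ T_n<n\bigr\}.
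\]

\begin{lemma}\label{upper}
For all $n\ge1$ and $x>0$,
\[
-D_n(x)-2\tau_n\le p_n/x-1\le D_n(x).
\]
If $p_n>0$, then also $d_n\le2D_n(x)+2\tau_n$.
\end{lemma}

\begin{proof}
The upper bound for $p_n$ follows by dropping the requirement $Z_j=0$ in
\eqref{rec}, and the lower bound by keeping only the principal terms. Put
$D:=D_n(x)$ and $X:=\theta_{n-T_n}/(nx)$. On $\{T_n<n/2\}$, the upper bound
gives $w_{n-T_n}/p_n\ge X/(1+D)$. Hence, by \eqref{bij},
\[
1-d_n=\sum_y\min\{P_n(y),Q_n(y)\}
\ge\frac{\ex\{\min(1,X);T_n<n/2\}}{1+D}\ge\frac{1-2\tau_n-D}{1+D}.\qedhere
\]
\end{proof}

The next two lemmas go in the opposite direction. For real $x>0$, write
\[
\sigma(x):=\sum_{x/2<j\le x}z_j,\qquad \rho(x):=\sum_{j\le x}\pr[jZ_j>x].
\]

\begin{lemma}\label{necessary}
If $d_n\to0$, then $z_n=O(d_n)$, $\rho(x)=O(d_{\lfloor x\rfloor})$ and
$\sigma(x)\to0$ as $n,x\to\infty$. Furthermore, $v_{2n}\sim v_n$,
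$\tau_n\to0$, $\delta_n\to0$ and $p_{n-1}\sim p_n$.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{fn}, because
$f_n\ge z_n(1-v_{n-1})$ and $f_{\lfloor x\rfloor}\ge1-e^{-\rho(x)}$, and
because some $z_i$ is positive. The events $\{Z_j>0\}$, $x/2<j\le x$, are
independent, their probabilities tend uniformly to zero, and the probability
that two or more occur is at most $f_{\lfloor x\rfloor}\to0$. This forces
$\sigma(x)\to0$, and so $v_{2n}\sim v_n$. Now $\rho$ and $\sigma$ are bounded
on $(0,\infty)$, and dominated convergence gives
\[
\tau_n=\int_0^1\sum_{j\le n}\pr[jZ_j>xn]\,dx
\le\int_0^1\Bigl\{\rho(xn)+\sum_{0\le i<\log_2(1/x)}\sigma(2^{-i}n)\Bigr\}dx\to0 .
\]
Then $\delta_n\to0$ by \eqref{delta}.

Fix $t\in\NN$, $t\ge1$. Since $\pr[T_n\ge n-t]\to0$ and $d_n\to0$, the vector
$(C_1^{(n)},\dots,C_t^{(n)})$ converges in distribution to $(Z_1,\dots,Z_t)$.
Therefore
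\begin{align*}
\pr\Bigl[\sum_{j\le t}jC_j^{(n)}=t\Bigr]
 &=p_t\,\frac{v_n}{v_{n-t}}\,\frac{\pr[T_{t,n-t}=n-t]}{p_n}\to p_t,\\
\pr\Bigl[\sum_{j\le t}jC_j^{(n-t)}=0\Bigr]
 &=v_t\,\frac{\pr[T_{t,n-t}=n-t]}{p_{n-t}}\to v_t,
\end{align*}
and so $p_{n-t}\sim p_n$; this comparison is as in Granovsky (2013,
Theorem~1). Since $\NN$ contains two consecutive positive integers,
$p_{n-1}\sim p_n$.
\end{proof}

\begin{lemma}\label{lower}
If $d_n\to0$, there is an $r$ such that, for all large $n$,
\[
D_n(p_n)\le C\max_{n-r\le m\le n}(d_m+\tau_m).
\]
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{delta},
\[
\ex\bigl\{|\theta_{n-T_n}/(np_n)-1|;\,T_n<n/2\bigr\}\le\delta_n+\tau_n\le2d_n+3\tau_n .
\]
Let $\sum'$ denote summation over the non-principal pairs with $js\le n$. From
\eqref{rec} and from the definition of $D_n$, respectively, we obtain
\begin{gather}
\frac1{np_n}\sum\nolimits'js\,w_{j,s}\pr[Z_j=0,\,T_n=n-js]\le2d_n+5\tau_n,\label{np1}\\
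D_n(p_n)\le2d_n+5\tau_n+\frac1{np_n}\sum\nolimits'js\,w_{j,s}\pr[T_n=n-js].\label{np2}
\end{gather}
We compare the two sums, in which only the values $t:=n-js\in\NN$ matter.

The probability $\pr[Z_j=0\mid T_n=t]$ equals $1$ if $j>t$. If $j\le t$, it is
\[
\pr[C_j^{(t)}=0]\ge\pr[Z_j=0,\ T_t\ne t-j]-d_t.
\]
For $j\le t/2$, the right hand side is at least
$\inf_i(1-z_i)-2\tau_t-d_t$, where the infimum is positive. For $j>t/2$, it is
at least $1-\max_k\pr[T_t=k]-z_j-d_t$. Fixing any $i$ with $z_i>0$, we have
$\max_k\pr[T_t=k]\le\max_k\pr[Z_i=k]<1$ for all $t\ge i$. By
Lemma~\ref{necessary}, there are thus $c_0>0$ and $r$ such that
$\pr[Z_j=0\mid T_n=t]\ge c_0$ unless $j\le t\le r$. The corresponding terms of
\eqref{np2} are at most $c_0^{-1}$ times those of \eqref{np1}.

There remain at most $r^2$ terms, each having $s\ge2$ if $n$ is large. For such
a term, put $m:=js=n-t$. The spectrum $s\,\ee(j)$ does not belong to $A_m$, so
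its probability $v_mw_{j,s}/p_m$ under $P_m$ is at most $d_m+2\tau_m$. Since
$\pr[T_n=t]\le v_m/v_r$, the term contributes at most
$v_r^{-1}(p_m/p_n)(d_m+2\tau_m)$ to \eqref{np2}. Finally, $p_m\sim p_n$ by
Lemma~\ref{necessary}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Suppose that $\Delta_n(h)\to0$, and let $K_n:=\max_{t\le n}p_t/h_t$. By
\eqref{basic}, $D_n(h_n)\le K_{n-1}\Delta_n(h)$. Once $\Delta_n(h)\le1/2$,
Lemma~\ref{upper} gives $p_n/h_n\le1+K_{n-1}/2$, and so
$K_n\le\max\{K_{n-1},2\}$. Hence $K_n$ is bounded, and Lemma~\ref{upper} yields
\[
E_n\le3D_n(h_n)+5\tau_n\le C\Delta_n(h).
\]
In particular, $d_n\to0$ and $p_n\sim h_n$.

Conversely, suppose that $d_n\to0$ and $p_n\sim h_n$. Then $h_t\le Cp_t$ for
all $t\in\NN$, and so
\[
\Delta_n(h)\le\tau_n+CD_n(h_n)
\le\tau_n+C\bigl\{(p_n/h_n)D_n(p_n)+|p_n/h_n-1|\bigr\}.
\]
Lemma~\ref{lower} now gives the upper bound in \eqref{two-sided}, which tends
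to zero by Lemma~\ref{necessary}.\qed

\subsection{Proof of Theorem~\ref{criterion}}
By Theorem~\ref{main}, it is enough to show that $d_n\to0$ implies
$\hat h_n\sim p_n$. This follows if
\begin{equation}\label{goal}
w_{n-L_n}/p_n\to1\quad\text{in probability}.
\end{equation}
We use Lemma~\ref{necessary} throughout. If $\sum_jz_j<\infty$, then
$v_\infty:=\lim v_n>0$, and $v_n|w_n/p_n-1|\le\delta_n$ shows that
$w_n\sim p_n$. Since $p_{n-1}\sim p_n$ and $\sup_nL_n<\infty$ a.s.,
\eqref{goal} follows.

Now suppose that $\sum_jz_j=\infty$, so that $v_n\to0$. Put
\[
c_t:=p_t/v_t,\qquad g_t:=w_t/v_t,\qquad S_n:=\sum_{t=0}^nc_t=(1-f_n)/v_n .
\]
Then $S_n\to\infty$, $S_{2n}\sim S_n$ and $c_{n+1}\sim c_n$. Since
$\delta_n\to0$, and since $v_n/v_{n-s}\to1$ uniformly in $s<n/2$, we have
\begin{equation}\label{H}
\sum_{0\le s<n/2}c_s|g_{n-s}-c_n|=o(S_nc_n).
\end{equation}
This says that $c$ is close to most shifts of $g$. We shall deduce that it is
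close to $g$ itself:
\begin{equation}\label{gc}
\sum_{t\le n}|g_t-c_t|=o(S_n).
\end{equation}
The idea is that a shift which is good on one scale remains good on all larger
scales.

Let $N_k:=\min\{n:S_n\ge2^k\}$ and $B_k:=\{t:N_k<t\le N_{k+1}\}$. Because $S_n$
is increasing and slowly varying, $S_{N_k}\sim2^k$, $N_{k+1}/N_k\to\infty$, and
\begin{equation}\label{block}
\sum_{t\in B_k}c_{t+s}\sim2^k,\quad\text{uniformly in }0\le s\le N_k.
\end{equation}
Summing \eqref{H} gives
\[
X_k:=\sum_{N_k<n\le2N_{k+3}}\ \sum_{0\le s<n/2}c_s|g_{n-s}-c_n|=4^k\e_k,
\qquad\text{where }\e_k\to0 .
\]
Define $R_k(s):=2^{-k}\sum_{t\in B_k}|g_t-c_{t+s}|$. Substituting $n=t+s$, we
find that
\[
\sum_{s=0}^{N_k}c_s\{R_k(s)+R_{k+1}(s)+R_{k+2}(s)\}\le2^{-k}X_k .
\]
Since $S_{N_k}\ge2^k$, there is therefore an $s_k\le N_k$ with
\begin{equation}\label{good}
R_k(s_k)+R_{k+1}(s_k)+R_{k+2}(s_k)\le\e_k .
\end{equation}

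We claim that, for all large $k$,
\begin{equation}\label{prop}
s\le N_k\ \text{ and }\ R_k(s)\le1/4\quad\Longrightarrow\quad R_{k+2}(s)\le3\e_k.
\end{equation}
To see this, write $s':=s_k$ and $\omega_t:=\min\{c_{t+s},c_{t+s'}\}$. Then
\[
\omega_t\ge c_{t+s}-|c_{t+s}-g_t|-|g_t-c_{t+s'}|,
\]
and \eqref{block} and \eqref{good} give $\sum_{t\in B_k}\omega_t\ge2^k/3$ for
large $k$. For $t\in B_k$ and $l\in B_{k+2}$, we have
\[
\omega_t|c_{l+s}-c_{l+s'}|\le c_{t+s}|g_{l-t}-c_{l+s}|+c_{t+s'}|g_{l-t}-c_{l+s'}|.
\]
For large $k$, both $t+s$ and $t+s'$ are at most $2N_{k+1}<l/2$. Hence, as $t$
and $l$ vary, each of the two terms on the right runs through distinct summands
of $X_k$. It follows that
\[
\frac{2^k}3\sum_{l\in B_{k+2}}|c_{l+s}-c_{l+s'}|\le2X_k,
\]
and so $R_{k+2}(s)\le R_{k+2}(s')+3\e_k/2\le3\e_k$, proving \eqref{prop}.

Choose $k_0$ such that \eqref{prop} holds and $\e_k\le1/12$ for all $k\ge k_0$,
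and fix $s:=s_{k_0}$. By \eqref{good}, both $R_{k_0}(s)$ and $R_{k_0+1}(s)$ are
at most $1/4$. By induction, $R_{k+2}(s)\le3\e_k$ for all $k\ge k_0$. As $s$ is
fixed, $c_{t+s}\sim c_t$, and therefore $R_k(0)\to0$. Summing over the blocks
$B_k$ gives \eqref{gc}.

Finally, $\pr[T_n=0]=\pr[L_n=0]$, while, for $1\le t\le n$, we have
$\pr[T_n=t]=v_nc_t$ and $\pr[L_n=t]\ge(1-z_t)v_ng_t$. Thus
\[
d_{TV}(\law(T_n),\law(L_n))\le f_n+v_n\sum_{t=1}^n\{|g_t-c_t|+z_tc_t\}\to0 .
\]
Since $\delta_n\to0$ and $\pr[T_n\ge n/2]\to0$, this proves \eqref{goal}.\qed

\begin{remark}\label{shift}
Suppose that the least possible value $k_j$ of $Z_j$ is allowed to be positive.
If infinitely many $k_j$ are positive, then $f_n=1$ infinitely often, and
$d_n\not\to0$. Otherwise, let $M:=\sum_jjk_j$, and let $d_n'$ refer to the
variables $Z_j-k_j$. Then $|d_n-d'_{n-M}|\le\sum_{n-M<j\le n}z_j$ for large
$n$. As in Lemma~\ref{necessary}, $z_n\to0$ if either distance tends to zero.
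Hence $d_n\to0$ if and only if $d_n'\to0$, and Theorem~\ref{criterion} settles
this case too.
\end{remark}

\subsection{Proof of Corollary~\ref{cor}}
Let $h$ be a positive sequence that eventually agrees with $w$.

(a) Here $v_\infty\le v_n/v_t\le1$, and $\tau_n\to0$ by dominated convergence.
If $d_n\to0$, we have seen that $w_n\sim p_n\sim p_{n-1}$. Thus
$w_{n-1}\sim w_n$, and $\Delta_n(w)\to0$ by Theorem~\ref{main}. The term $t=0$
of \eqref{Delta} then gives $u_n=o(w_n)$. In both directions, we may therefore
assume the first and third conditions in \eqref{subexp}. Under these
conditions, each term of \eqref{Delta} with $t$ fixed tends to zero. Also, for
each $\e>0$, separating the bounded values of $n-t$ gives
\[
\sum_{t<n}h_t\frac{(n-t)u_{n-t}}{\theta_n}
\le\e\sum_{t<n}h_t\frac{\theta_{n-t}}{\theta_n}+O(n^{-1}).
\]
Since $w_t=0$ for $t\notin\NN$, it follows that $\Delta_n(w)\to0$ if and only if
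$\sum_{t<n}w_t|\theta_{n-t}/\theta_n-1|\to0$. By Scheff\'e's lemma, this is
equivalent to $\sum_{t<n}w_t\theta_{n-t}/\theta_n\to\sum_tw_t$. By symmetry,
the left hand side equals $\sum_{t<n}w_tw_{n-t}/(2w_n)$, which gives the second
condition in \eqref{subexp}.

(b) The necessity of $\tau_n\to0$ is in Lemma~\ref{necessary}. If $\tau_n\to0$,
then $\inf_j(1-z_j)>0$. Hence $w_tv_n/v_t\le C\pr[L_n=t]$, so that
$\sum_{t<n}h_tv_n/v_t$ is bounded. Likewise
$n^{-1}\sum_{j\le n}j(w_j+u_j)\le C\tau_n$, and so $\theta_n\le C\tau_n$ by
regular variation. Let $0<\e<1/2$. By the uniform convergence theorem, the
terms of \eqref{Delta} with $t\le\e n$ contribute at most $C\e+o(1)$. For
$t>\e n$, we have $h_t\le C_\e w_n$, and these terms contribute at most
\[
C_\e\Bigl\{\theta_n+n^{-1}\sum_{j\le n}j(w_j+u_j)\Bigr\}=o(1).
\]
Thus $\Delta_n(w)\to0$.

In the Poisson case,
$\frac12\sum_{n/2<j\le n}(1-e^{-a_j})\le\tau_n\le n^{-1}\sum_{j\le n}ja_j$, so
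that $\tau_n\to0$ if and only if $na_n\to0$. If this holds, then
$a^*:=\sup_ja_j<\infty$, and Potter's bounds give $a_{n/s}\le Cs^\kappa a_n$,
for some $\kappa$, all large $n$ and all $s$ dividing $n$. Hence
\begin{equation}\label{uPo}
u_n=\sum_{s\mid n,\ s\ge2}\frac{a_{n/s}^s}{s!}
\le Ca_n^2\sum_{s\ge2}\frac{s^{2\kappa}(a^*)^{s-2}}{s!}=o(a_n/n),
\end{equation}
and the first part applies. For the standard facts about regular variation
used here and below, see Bingham, Goldie \& Teugels (1987, Section~1.5).

(c) Since $\pr[T_{bn}=l]=(v_n/v_l)\pr[T_{bl}=l]$, we may take $n=l$. Let
$K_l:=\max_{b<t\le l}\pr[T_{bt}=t]/h_t$, the maximum being over both $b$ and
$t$. Apply Lemma~\ref{upper} with $Z_1,\dots,Z_b$ replaced by zero. For this
sequence,
\[
D_l(w_l)\le u_l/w_l+2\tau_l+K_{l-1}\Delta_l(w),
\]
where the right hand side refers to the original sequence. Indeed, the first
term accounts for $T_{bl}=0$. The second accounts for replacing $\theta_{l-t}$
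by zero when $l-t\le b<t$, which implies that $t>l/2$. The third bounds all
that remains. It follows that $K_l\le\max\{K_{l-1},2+K_{l-1}/2\}$ for large
$l$. Hence $K_l$ is bounded, and Lemma~\ref{upper} gives the assertion.\qed

\subsection{Proof of Theorem~\ref{power}}
Sufficiency follows from \eqref{two-sided}. Suppose that $d_n=O(n^{-\gamma})$.
By \eqref{two-sided} again, we need to show that $|p_n/w_n-1|$ and $\tau_n$ are
of the same order. Write $d_n^*:=\sup_{m\ge n}d_m$ and $W(x):=\sum_{j>x}z_j$.

The event that exactly two of the $Z_j$, $n/2<j\le n$, are positive shows that
\[
f_n\ge\tfrac12\Bigl\{\sigma(n)^2-\sum_{n/2<j\le n}z_j^2\Bigr\}\{1-\sigma(n)\}.
\]
By Lemma~\ref{necessary}, it follows that
\begin{equation}\label{sig}
\sigma(n)\le C\bigl(n^{-\gamma}+f_n^{1/2}\bigr).
\end{equation}
Hence $W(n)=\sum_{k\ge1}\sigma(2^kn)$ is finite, and $v_\infty>0$. The spectrum
$\ee(n)$ has probability $v_nw_n/p_n$ under $P_n$, and $v_n(1+w_n)$ under
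$Q_n$. Since $w_n\le z_n/(1-z_n)=O(d_n)$, we obtain $|p_n/w_n-1|=O(d_n)$.

Now \eqref{fn} gives $f_{n-1}-f_n\le Cz_nd^*_{n-1}$, and summation yields
\begin{equation}\label{fW}
f_n\le Cd_n^*W(n).
\end{equation}
Substituting this into \eqref{sig}, and summing over the arguments $2^kn$, we
find that
\[
W(n)\le C\bigl\{n^{-\gamma}+(n^{-\gamma}W(n))^{1/2}\bigr\},
\]
so that $W(n)=O(n^{-\gamma})$. If $\gamma<1$, it follows that
\[
\tau_n\le n^{-1}\int_0^n\{\rho(x)+W(x)\}\,dx=O(n^{-\gamma}),
\]
as required.

Let $\gamma=1$. If $Z_j>0$ for some $j$ with $n<j\le2n$, then $T_m>m$ whenever
$j\le m<j+T_n$. By independence and \eqref{fW},
\[
(1-v_{2n}/v_n)\,\ex\min\{T_n,n\}\le\sum_{n<m\le3n}f_m\le Cnd_n^*W(n).
\]
Here $1-v_{2n}/v_n\sim W(n)-W(2n)$. Since $0<W(n)=O(1/n)$, the ratio
$W(2n)/W(n)$ does not tend to $1$. Passing to a subsequence along which it
stays away from $1$, and using monotone convergence, we get
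\[
0<\ex T_\infty\le C\limsup_{n\to\infty}nd_n^*<\infty .
\]
Thus $\tau_n\le\ex T_\infty/n=O(1/n)$, and $d_n=o(1/n)$ is impossible.\qed

\subsection{Proof of Theorem~\ref{exact}}
The sequence $\theta$ is eventually decreasing, and is regularly varying with
index $-q$. The statement about Poisson $Z_j$ thus follows from \eqref{uPo}.
We have
\[
\tau_n\le n^{-1}\sum_{j\le n}j(w_j+u_j)+\sum_{m>n}u_m\to0,
\]
so that $d_n\to0$ and $p_n\sim w_n$, by Corollary~\ref{cor}(b) and
Theorem~\ref{main}.

\medskip\noindent\emph{The case $q\ge1$.}
Here $v_\infty>0$. Put $\mu_n:=\sum_{j\le n}\theta_j$. By Karamata's theorem,
\[
\pr[T_n\ge n/4]\le\pr[T_\infty\ge n/4]\le\sum_{t\ge n/4}p_t=O(\theta_n)=o(\mu_n/n).
\]
We first bound $P_n(A_n^c)$. The probability that $T_n=n$, with $jZ_j>n/2$ and
$Z_j\ge2$ for some $j$, is at most
$\sum_{n/2<m\le n}u_m\pr[T_n=n-m]=o(w_n/n)$. If instead $T_n=n$ and
$jZ_j\le n/2$ for all $j\le n$, then the first $b$ with $T_b\ge n/4$ has
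$T_b<3n/4$. By independence, this event has probability at most
\[
\pr[T_n\ge n/4]\max_{b<n,\ n/4<l\le n}\pr[T_{bn}=l]=O(\theta_nw_n),
\]
since $\pr[T_{bn}=l]\le p_l/v_\infty$. Hence $P_n(A_n^c)=o(\mu_n/n)$.

Let $\xi_n(t):=w_{n-t}/w_n-1$ for $t<n/2$, and $\xi_n(t):=0$ otherwise, and
write $\Xi_n:=\xi_n(T_n)$. Summing \eqref{bij} gives
$p_n/w_n=1+\ex\Xi_n+o(\mu_n/n)$. Then \eqref{delta} yields
\[
2d_n=(1+o(1))\,\ex|\Xi_n-\ex\Xi_n|+o(\mu_n/n).
\]
Because $n\log(w_{n-1}/w_n)\to1+q$, we have $0\le n\xi_n(t)\le Ct$ for large
$n$, and $n\xi_n(t)/t\to1+q$ as $t/n\to0$.

If $\sum_j\theta_j<\infty$, then $\ex T_\infty\le\sum_t tp_t<\infty$. By
dominated convergence, $n\Xi_n\to(1+q)T_\infty$ in $L^1$. As $T_\infty$ is not
constant, this gives the first formula. If $\sum_j\theta_j=\infty$, then $q=1$
and $\mu_n$ is slowly varying. Since $\pr[T_n=t]\sim w_t$ as $t\to\infty$,
uniformly in $n\ge t$, we get $n\ex\Xi_n\sim2\mu_n\to\infty$, whereas $n\Xi_n$
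is tight. Thus $\ex|\Xi_n-\ex\Xi_n|=2\ex(\ex\Xi_n-\Xi_n)_+\sim4\mu_n/n$, which
gives the second formula.

\medskip\noindent\emph{The case $q<1$.}
The error in \eqref{delta} is now too large, and we use a finer version of
\eqref{rec}. For a spectrum $y$ of size $n$, compare
\[
P_n(y)=\sum_{j:\,y_j\ge1}\frac{jy_jP(y)}{np_n}\qquad\text{with}\qquad
P_n'(y):=\sum_{j:\,y_j\ge1}\frac{\theta_jP(y-\ee(j))}{np_n}.
\]
The terms with $y_j=1$ agree. Summing the others gives
\[
\|P_n-P_n'\|\le\frac1{np_n}\sum_{k=1}^n
\Bigl\{ku_k+\sum_{j(s+1)=k,\ s\ge1}\theta_jw_{j,s}\Bigr\}\,p_{n-k}.
\]
Let $h$ be positive and eventually equal to $w$. Since $\theta$ is bounded, the
expression in braces is $O(h_k+k\max_{k/2\le m\le k}u_m)=O(h_k)$. Also
$\sum_kh_kp_{n-k}=O(h_n\sum_{k\le n}h_k)=O(h_n\log n)$. Hence
\begin{equation}\label{prime}
\|P_n-P_n'\|=O(n^{-1}\log n)=o(q_n\theta_n).
\end{equation}

Define $\phi_n(t):=\theta_{n-t}/\theta_n-1$ for $t<n$, and $\phi_n(t):=-1$ for
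$t\ge n$, and put
\[
\alpha_n:=\ex\{\phi_n(T_n);T_n<n\},\qquad\beta_n:=\pr[T_n\ge n].
\]
Then $P_n'$ is the image under $\Phi$ of the measure
$(w_n/p_n)\{1+\phi_n(T(y))\}P(y)$. Comparing total masses in \eqref{prime}
gives
\begin{equation}\label{pw}
p_n/w_n=1+\alpha_n-\beta_n+O(n^{-1}\log n).
\end{equation}
Let $\nu_n$ be the image under $\Phi$ of the signed measure
$\{\phi_n(T(y))-\alpha_n+\beta_n\}P(y)$, which has total mass zero. By
\eqref{prime} and \eqref{pw},
\begin{equation}\label{dnu}
2d_n=(1+o(1))\|\nu_n\|+o(q_n\theta_n).
\end{equation}

We next evaluate $\alpha_n$. Let $\psi(x):=\{(1-x)^{-q}-1\}/q$, interpreted as
$-\log(1-x)$ if $q=0$. Fix $0<\e<1/2$. Uniformly for $x=t/n\in[\e,1-\e]$,
\[
\phi_n(t)=\exp\Bigl\{\sum_{n-t<m\le n}\frac{q_m}m\Bigr\}-1\sim q_n\psi(x),
\qquad\pr[T_n=t]\sim w_nx^{-1-q}.
\]
For $t\le\e n$, we have $0\le\phi_n(t)\le Cq_nt/n$, and Karamata's theorem gives
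$\sum_{t\le\e n}tp_t\le C\e^{1-q}n\theta_n$ for large $n$. For $t=n-j$ with
$j\le\e n$, we have $\pr[T_n=t]\le Cw_n$. Take $\eta>0$ with $q+2\eta<1$.
Potter's bounds give $\log(\theta_j/\theta_n)\le Cq_n(n/j)^\eta$ and
$\theta_j/\theta_n\le C(n/j)^{q+\eta}$, for $j\ge j_0$, say. Using
$e^x-1\le xe^x$, we obtain
\[
0\le\phi_n(n-j)\le Cq_n(n/j)^{q+2\eta},\qquad j_0\le j\le\e n.
\]
The values $0\le j<j_0$ contribute $O(1/n)$ to $\ex|\phi_n(T_n)|$. Hence, for
large $n$, and with $C$ not depending on $\e$,
\begin{equation}\label{tails}
\ex\bigl\{|\phi_n(T_n)|;\ T_n\le\e n\text{ or }(1-\e)n\le T_n\le n\bigr\}
\le C\e^{1-q-2\eta}q_n\theta_n .
\end{equation}
It follows that
\begin{equation}\label{alpha}
\alpha_n\sim\ex\{|\phi_n(T_n)|;T_n<n\}\sim
q_n\theta_n\int_0^1x^{-1-q}\psi(x)\,dx=I_q\,q_n\theta_n .
\end{equation}
Here the integral is $\sum_{k\ge1}k^{-2}$ if $q=0$. If $q>0$, it is
$\{B(-q,1-q)+1/q\}/q$, by analytic continuation of the beta integral.

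From \eqref{alpha},
$\|\nu_n\|\le(1+o(1))\{\alpha_n+\beta_n+|\alpha_n-\beta_n|\}$. For a matching
lower bound, let $G_1:=\{y:T(y)>n\}$, and let $G_2$ be the set of spectra of
size $n$ with a component of size at least $(1-\e)n$. The set $\Phi^{-1}(G_2)$
contains $\{T\le\e n\}$, whose probability tends to $1$, and it is contained in
the event in \eqref{tails}. Since also $\beta_n-f_n=p_n=o(\alpha_n)$, we have
\begin{align*}
\nu_n(G_1)&=-\beta_n+o(\alpha_n+\beta_n),\\
\nu_n(G_2)&=\beta_n-\alpha_n+O(\e^{1-q-2\eta}\alpha_n)+o(\alpha_n+\beta_n).
\end{align*}
The complement of $G_1\cup G_2$ therefore has mass $\alpha_n$, up to the same
errors. Adding the three absolute values, letting $\e\to0$ and using
\eqref{dnu}, we conclude that
\[
d_n\sim\max\{\alpha_n,\beta_n\}\sim\max\{\alpha_n,f_n\}.
\]

It remains to find $f_n$. We have
$z_n(1-f_{n-1})=(1-\beta_n)\sum_{s\ge1}w_{n,s}$, and
\[
\sum_{s\ge2}w_{n,s}\le\sum_{s\ge2}u_{ns}\le C\theta_n\sum_{s\ge2}(ns)^{-2}=O(w_n/n).
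\]
Thus \eqref{fn}, \eqref{pw} and \eqref{alpha} give
\[
f_{n-1}-f_n=w_n\{\alpha_n+O(n^{-1}\log n)\}\sim I_q\,q_n\theta_n^2/n
\sim\tfrac12I_q(\theta_{n-1}^2-\theta_n^2).
\]
Summing, we get $f_n\sim I_q\theta_n^2/2$. Together with \eqref{alpha}, this
gives the third formula.\qed

\section*{References}
\begin{list}{}{\leftmargin2em\itemindent-2em\itemsep1pt\parsep0pt}\small
\item K.~S. Alexander \& Q.~Berger (2016). Local limit theorems and renewal
theory with no moments. \emph{Electron. J. Probab.} {\bf21}, no.~66.
\item I.~Armend\'ariz \& M.~Loulakis (2011). Conditional distribution of heavy
tailed random variables on large deviations of their sum. \emph{Stochastic
Process. Appl.} {\bf121}, 1138--1147.
\item R.~Arratia, A.~D. Barbour \& S.~Tavar\'e (2003). \emph{Logarithmic
Combinatorial Structures: a Probabilistic Approach}. European Mathematical
Society, Z\"urich.
\item F.~Baeriswyl \& B.~Stufler (2026). The critical Cauchy boundary for Gibbs
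partitions. arXiv:2611.05285.
\item A.~D. Barbour \& B.~L. Granovsky (2005). Random combinatorial structures:
the convergent case. \emph{J. Combin. Theory Ser.~A} {\bf109}, 203--220.
arXiv:math/0305031.
\item J.~P. Bell, E.~A. Bender, P.~J. Cameron \& L.~B. Richmond (2000).
Asymptotics for the probability of connectedness and the distribution of number
of components. \emph{Electron. J. Combin.} {\bf7}, R33.
\item N.~H. Bingham, C.~M. Goldie \& J.~L. Teugels (1987). \emph{Regular
Variation}. Cambridge University Press.
\item J.~Chover, P.~Ney \& S.~Wainger (1973). Functions of probability
measures. \emph{J. Analyse Math.} {\bf26}, 255--302.
\item D.~A. Darling (1952). The influence of the maximum term in the addition of
independent random variables. \emph{Trans. Amer. Math. Soc.} {\bf73}, 95--107.
\item P.~Embrechts \& J.~Hawkes (1982). A limit theorem for the tails of
discrete infinitely divisible laws with applications to fluctuation theory.
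\emph{J. Austral. Math. Soc. Ser.~A} {\bf32}, 412--422.
\item N.~M. Ercolani \& D.~Ueltschi (2014). Cycle structure of random
permutations with cycle weights. \emph{Random Structures Algorithms} {\bf44},
109--133.
\item B.~L. Granovsky (2013). Asymptotics of counts of small components in
random structures and models of coagulation--fragmentation. \emph{ESAIM Probab.
Stat.} {\bf17}, 531--549.
\item B.~Stufler (2018). Gibbs partitions: the convergent case. \emph{Random
Structures Algorithms} {\bf53}, 537--558.
\item B.~Stufler (2020). Unlabelled Gibbs partitions. \emph{Combin. Probab.
Comput.} {\bf29}, 293--309.
\item B.~Stufler (2024). Gibbs partitions: a comprehensive phase diagram.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf60}. arXiv:2204.06982.
\end{list}

\end{document}
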